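\documentclass[12pt, oneside, notitlepage]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\bigo}{\mathcal{O}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Op}{Op}

\title[Sharp equidistribution at the critical energy]
{Sharp equidistribution of magnetic eigenfunctions at the critical energy on hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

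\begin{document}

\begin{abstract}
We determine the rate of Quantum Unique Ergodicity at the critical energy for the Laplacian of a constant magnetic field of strength $kB$ on a closed hyperbolic surface. Eigenfunctions whose energy is within $\eps$ of the critical one equidistribute at the rate $(k^{-1}+\eps^{1/2})^{\theta}$, where $\theta\leq 1/2$ is given by the spectral gap of the surface. A logarithm appears when the gap equals $1/4$. This rate is attained on every surface. We also prove a sharp $L^4$ bound, equidistribution on small discs, and an $L^\infty$ bound which reaches $k^{1/3}$.
\end{abstract}

\maketitle

\section{Introduction}

Charles and Lefeuvre \cite{CL} proved that magnetic eigenfunctions on a hyperbolic surface equidistribute polynomially fast at the critical energy, with a very small exponent. The present article finds the true rate. Its main result is Theorem \ref{thm:rate}, whose optimality is the content of Theorem \ref{thm:optimal}.

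\subsection{Setting}

We fix a closed, connected, oriented surface $(\Sigma,g)$ of curvature $-1$ and genus $\mathsf g$, and a Hermitian line bundle $L\to\Sigma$ with a unitary connection of curvature $-iB\vol$, where $B>0$ is constant. Write $\nabla$ for the induced connection on $L^k$, and $\Delta_k:=\frac12\nabla^*\nabla$. The \emph{critical energy} is $E_c:=\frac12B^2$. On the corresponding shell $S^*_c\Sigma=\{|\xi|=B\}$, the magnetic flow is conjugate to the horocyclic flow. We denote by $\mu_{\mathrm{Liouv}}$ the Liouville probability measure of this shell. The letter $\mu$ stands for the normalized volume of $\Sigma$ or of its unit tangent bundle $S\Sigma$, and all norms refer to $\mu$.

We study solutions of
\begin{equation}\label{eq:eigen}
k^{-2}\Delta_k u=(E_c+\eps)u,\qquad u\in C^\infty(\Sigma,L^k),\quad \|u\|_{L^2}=1,
\end{equation}
where $\eps$ has either sign. The small parameter is
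\[
\delta:=k^{-1}+|\eps|^{1/2}.
\]
We use the magnetic quantization of \cite[\S3.1]{CL}, normalized as in \cite[\S2.1]{ChL}:
\begin{equation}\label{eq:op}
\Op_k(a)u(x):=\frac{k^2}{(2\pi)^2}\int_\Sigma\int_{T^*_x\Sigma}e^{-ik\xi(\exp_x^{-1}y)}a(x,\xi)\,\tau_{y\to x}u(y)\,\chi(x,y)\dd\xi\dd\!\vol(y).
\end{equation}
Here $\chi$ is a cutoff supported close to the diagonal and equal to $1$ near it, and $\tau_{y\to x}$ is parallel transport along the shortest geodesic. The \emph{discrepancy} of $u$ is
\[
\mc D_k(u):=\sup_a\Big|\langle\Op_k(a)u,u\rangle-\int_{S^*_c\Sigma}a\dd\mu_{\mathrm{Liouv}}\Big|,
\]
where $a\in C^\infty(T^*\Sigma)$ is supported in $\{\frac12|\xi|^2\leq10E_c\}$ and $\|a\|_{C^6}\leq1$.

Let $0=\lambda_0<\lambda_1\leq\dots$ be the eigenvalues of the Laplace--Beltrami operator of $\Sigma$. If $\lambda_1\leq1/4$, define $\theta\in(0,1/2]$ by $\theta(1-\theta)=\lambda_1$. Otherwise put $\theta:=1/2$. For $0<s\leq1$, set
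\[
\omega(s):=\begin{cases}s^\theta&\text{if }\lambda_1\neq1/4,\\ s^{1/2}(1+|\log s|)&\text{if }\lambda_1=1/4.\end{cases}
\]
Unless otherwise indicated, the positive constants $C,c,\delta_0,\kappa_0$ depend only on $(\Sigma,g)$, $B$ and $\chi$. The notation $x\asymp y$ means $cy\leq x\leq Cy$.

\subsection{Main results}

\begin{theorem}[Rate of convergence]\label{thm:rate}
There exist $C,\delta_0>0$ such that every solution of \eqref{eq:eigen} with $\delta\leq\delta_0$ satisfies
\[
\mc D_k(u)\leq C\,\omega\big(k^{-1}+|\eps|^{1/2}\big).
\]
\end{theorem}

If $\eps=\bigo(k^{-\ell})$, the error is therefore
\[
\bigo\big(k^{-\theta\min(\ell,2)/2}\|a\|_{C^6}\big),
\]
with a factor $\log k$ when $\lambda_1=1/4$. The bound of \cite[Theorem 1.2]{CL} is $\bigo(k^{-\theta'\min(\ell,1/15)/4100}\|a\|_{C^{17}})$, for $\theta'\leq\theta$ with $\theta'<1/2$. When $\lambda_1>1/4$ and $\ell\geq2$, for example, the exponent goes from less than $1/123000$ to $1/2$.

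To discuss optimality, recall the Landau levels (\cite{IL}, \cite[Proposition 2.8]{CL}). For each $\kappa\in kB-\Z_{\geq0}$ with $\kappa\geq2$, equation \eqref{eq:eigen} has solutions with
\begin{equation}\label{eq:landau}
\eps=-\frac{\kappa(\kappa-1)}{2k^2},
\end{equation}
and the eigenspace has dimension $(\mathsf g-1)(2\kappa-1)$. For this level, $\delta\asymp\kappa/k$.

\begin{theorem}[Optimality]\label{thm:optimal}
For every $(\Sigma,g)$ and $(L,\nabla)$ as above:
\begin{enumerate}[label=\emph{(\roman*)}]
\item \emph{\textbf{Landau levels.}} There exist $c,\kappa_0,\delta_0>0$ such that each level \eqref{eq:landau} with $\kappa\geq\kappa_0$ and $\delta\leq\delta_0$ contains a solution $u$ with $\mc D_k(u)\geq c\,\omega(\delta)$.
\item \emph{\textbf{The narrowest windows.}} For each $M>0$ there is $c_M>0$ such that, for large $k$, \emph{every} solution of \eqref{eq:eigen} with $|\eps|\leq Mk^{-2}$ satisfies $\mc D_k(u)\geq c_Mk^{-1/2}$.
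\end{enumerate}
\end{theorem}

Taking $\kappa\asymp k^{1-\ell/2}$ in (i) shows that the rate in the window $\eps=\bigo(k^{-\ell})$ is optimal for all $0<\ell\leq2$, logarithm included. If $\lambda_1>1/4$, then (ii) shows that $\mc D_k(u)$ has exact order $k^{-1/2}$ for all eigenfunctions with $\eps=\bigo(k^{-2})$. Both lower bounds use finitely many fixed smooth symbols, so they do not depend on our choice of the $C^6$ norm.

The same method controls the size of eigenfunctions.

\begin{theorem}[Sharp $L^4$ bound]\label{thm:L4}
Every solution of \eqref{eq:eigen} with $\delta\leq\delta_0$ satisfies
\[
\|u\|_{L^4}\leq C\big(1+k^{1/8}|\eps|^{3/16}\big).
\]
The eigenfunctions in Theorem \ref{thm:optimal}(i) can be chosen to satisfy the reverse inequality, with $c$ in place of $C$.
\end{theorem}

Thus the eigenfunctions in the window $\eps=\bigo(k^{-\ell})$ are uniformly bounded in $L^4$ if and only if $\ell\geq2/3$. For the last statement, let $D(x,r)$ denote a geodesic disc, let $\iota$ be the injectivity radius, and put
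\[
r_*:=k^{-1/3}+\min\big(|\eps|^{1/6},\,k^{1/4}|\eps|^{3/8}\big).
\]

\begin{theorem}[Small scales and $L^\infty$ bound]\label{thm:small}
Every solution of \eqref{eq:eigen} with $\delta\leq\delta_0$ satisfies $\|u\|_{L^\infty}\leq C(kr_*)^{1/2}$. Moreover, for all $x\in\Sigma$ and $r_*\leq r\leq\iota/2$,
\[
\Big|\frac1{\mu(D(x,r))}\int_{D(x,r)}|u|^2\dd\mu-1\Big|\leq C\Big(\omega(\delta)+\frac{r_*}r\Big).
\]
\end{theorem}

For $\eps=\bigo(k^{-\ell})$ this gives $\|u\|_{L^\infty}=\bigo(k^{1/2-\min(\ell,2)/12})$, and $\|u\|_{L^\infty}=\bigo(k^{1/3})$ as soon as $\ell\geq14/9$. These exponents do not involve the spectral gap. The previous bound, due to Chabert and Lefeuvre \cite[Theorem 1.3]{ChL}, is $\bigo(k^{1/2-\theta'\min(\ell,1/15)/155800})$.

We do not claim that Theorem \ref{thm:small} is optimal. Nor do we claim that Theorems \ref{thm:rate} and \ref{thm:L4} remain optimal if one keeps only energies with $k^2\eps\to+\infty$.

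\subsection{Literature}

Equidistribution at the critical energy, without a rate, was observed by Zelditch \cite{Z92}. The rate in \cite{CL} is obtained from a long-time Egorov theorem and Burger's estimate for horocyclic averages \cite{Bur}. It is the input for the $L^\infty$ bound of \cite{ChL}, where polynomial gains in $L^p$ and the transition towards $E_c$ from below are also discussed. See \cite{Lef} for a survey.

We do not propagate observables. We place $u$ in a ladder of eigenfunctions by means of the Maass raising and lowering operators, and we study an exact recurrence for matrix elements along the ladder. Several ingredients are borrowed. The description of the microlocal lift by a ladder comes from the non-magnetic theory of Zelditch \cite{Z87} and Wolpert \cite{Wol}. Our recurrence is a discrete counterpart of the differential equations used by Ratner \cite{Rat} and Burger \cite{Bur}, and $\omega(1/T)$ is the rate for horocyclic averages of length $T$, see Flaminio and Forni \cite{FF}. Identities obtained from the Leibniz rule, and from expanding a fourth moment in two ways, are the basis of the bootstrap for hyperbolic surfaces \cite{KMP,Bon,Adv}.

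When $L$ is the canonical bundle, the solutions of \eqref{eq:eigen} are weight vectors in automorphic representations. For one \emph{fixed} representation generated by a Maass form, which corresponds to fixed $k^2\eps$, two of our estimates have known analogues. Bernstein and Reznikov \cite[Theorem 2.6]{BR} proved that the $L^4$ norms are bounded. They asked about the discrete series and about the dependence on the representation; Theorem \ref{thm:L4} treats both when the weight is large compared with the spectral parameter. Reznikov \cite{Rez} obtained the pointwise exponent $1/3$ up to an arbitrarily small loss. From his work we take the idea of bounding one density by a short positive sum over neighbouring weights. Theorems \ref{thm:L4} and \ref{thm:small} are uniform in the representation and hold for all line bundles.

\subsection{Organization of the paper}
The ladder is built in \S\ref{sec:background}. In \S\ref{sec:lift}, we relate it to the quantization \eqref{eq:op} and prove the decay of matrix elements. Energy estimates for the densities occupy \S\ref{sec:densities}, and the extremal eigenfunctions are constructed in \S\ref{sec:construction}. The four theorems are deduced in \S\ref{sec:proofs}. Theorem \ref{thm:rate} uses only \S\ref{sec:background} and \S\ref{sec:lift}.

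\section{Background}\label{sec:background}

This section contains the algebraic preliminaries:
\begin{itemize}
\item in \S\ref{ssec:operators}, we let $\mathfrak{sl}(2,\R)$ act on sections over $S\Sigma$;
\item in \S\ref{ssec:ladder}, we attach a ladder to an eigenfunction;
\item in \S\ref{ssec:basis}, we recall the standard basis of $L^2(S\Sigma)$.
\end{itemize}

\subsection{Raising and lowering operators}\label{ssec:operators}

Let $\pi:S\Sigma\to\Sigma$ be the projection. We write $e^{i\vartheta}v$ for the rotation of $v$ by the angle $\vartheta$, and $v^\perp:=e^{i\pi/2}v$. Vectors and covectors are identified through $g$. Let $X$ be the geodesic vector field, $V$ the generator of rotations, and $X_\perp:=[V,X]$. Then $[V,X_\perp]=-X$ and $[X,X_\perp]=-V$. The integral curves of $X$ and $X_\perp$ through $(x,v)$ project to the geodesics with initial velocities $v$ and $v^\perp$.

Put $b:=kB$. On sections of $\pi^*L^k$, with the pulled back connection, define
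\[
\X:=\nabla_X,\qquad\X_\perp:=\nabla_{X_\perp},\qquad\V:=\nabla_V+ib,\qquad\eta_\pm:=\X\mp i\X_\perp.
\]
The curvature is $-ib\,\pi^*\!\vol$, so $[\X,\X_\perp]=-\nabla_V-ib=-\V$. The formally skew-adjoint operators $\X,\X_\perp,\V$ thus obey the same relations as $X,X_\perp,V$. It follows that $\eta_+^*=-\eta_-$, that $[\V,\eta_\pm]=\pm i\eta_\pm$, and that $\mc C:=-\X^2-\X_\perp^2+\V^2$ commutes with all these operators.

A section $w$ has \emph{weight} $q\in b+\Z$ if $\V w=iqw$, that is, if $w(x,e^{i\vartheta}v)=e^{i(q-b)\vartheta}w(x,v)$. The operator $\eta_\pm$ changes the weight by $\pm1$. In weight $q$,
\begin{equation}\label{eq:casimir}
-\eta_-\eta_+=\mc C+q(q+1),\qquad-\eta_+\eta_-=\mc C+q(q-1).
\end{equation}
Sections of weight $q$ are identified with sections of $L^k\otimes\mc K^{q-b}$, where $\mc K$ is the canonical bundle. This bundle has curvature $-iq\vol$, and its Bochner Laplacian is $-\X^2-\X_\perp^2=\mc C+q^2$.

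We use the same notation for functions on $S\Sigma$, which is the case $k=0$. If $w\overline{w'}$ denotes the pointwise Hermitian product of two sections, then
\begin{equation}\label{eq:leibniz}
\eta_\pm(w\overline{w'})=(\eta_\pm w)\overline{w'}+w\,\overline{\eta_\mp w'}.
\end{equation}

\subsection{The ladder of an eigenfunction}\label{ssec:ladder}

From now on $u$ solves \eqref{eq:eigen} with $\delta\leq\delta_0$, and \textbf{the letters $p,q$ denote elements of $b+\Z$}. The section $w_b:=\pi^*u$ has weight $b$ and satisfies $\mc Cw_b=\sigma w_b$, where
\[
\sigma:=2k^2(E_c+\eps)-b^2=2k^2\eps.
\]
Put $A_q:=\sigma+q(q+1)$. For $q\geq b$, define inductively $\alpha_q:=\|\eta_+w_q\|$ and $w_{q+1}:=\alpha_q^{-1}\eta_+w_q$. For $q<b$, define $\alpha_q:=\|\eta_-w_{q+1}\|$ and $w_q:=-\alpha_q^{-1}\eta_-w_{q+1}$. Whenever $\alpha_q=0$, the new section is taken to be zero. By \eqref{eq:casimir}, $w_q$ has weight $q$ and norm $1$ or $0$, we have $\alpha_q^2\in\{A_q,0\}$, and
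\begin{equation}\label{eq:ladder}
\eta_+w_q=\alpha_qw_{q+1},\qquad\eta_-w_{q+1}=-\alpha_qw_q\qquad\text{for all }q.
\end{equation}

Let $R$ be the least element of $b+\Z$ such that $R\geq100(1+|\sigma|^{1/2})$. Then
\[
R\asymp k\delta,\qquad R/b\asymp\delta.
\]
We shall decrease $\delta_0$ finitely many times, so $b/R$ may be assumed larger than any given constant. For $q\geq R/2$ we have $A_q>0$. Hence $\|w_q\|=1$ and $\alpha_q=A_q^{1/2}$ in this range. For $p\geq q\geq R/2$,
\begin{equation}\label{eq:alpha}
\begin{gathered}
\alpha_q\asymp q,\qquad\alpha_q=q+\bigo(R),\\
\alpha_p-\alpha_q=(p-q)\frac{p+q+1}{\alpha_p+\alpha_q}=(p-q)\big(1+\bigo(R/q)\big).
\end{gathered}
\end{equation}

For $n\in\Z$, introduce the functions
\[
F_{n,q}:=w_{q+n}\overline{w_q},\qquad\rho_q:=F_{0,q}=|w_q|^2.
\]
The function $F_{n,q}$ has weight $n$, and $\|F_{n,q}\|_{L^1}\leq1$. In particular $\rho_q$ is a function on $\Sigma$, and $\rho_b=|u|^2$. From \eqref{eq:leibniz} and \eqref{eq:ladder},
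\begin{equation}\label{eq:F}
\begin{split}
\eta_+F_{n,q}&=\alpha_{q+n}F_{n+1,q}-\alpha_{q-1}F_{n+1,q-1},\\
\eta_-F_{n+1,q}&=\alpha_qF_{n,q+1}-\alpha_{q+n}F_{n,q}.
\end{split}
\end{equation}

\subsection{Functions on the unit tangent bundle}\label{ssec:basis}

Let $(\varphi_j)_{j\geq0}$ be a real orthonormal basis of Laplace eigenfunctions on $\Sigma$, with $\varphi_0=1$. We use the decomposition of $L^2(S\Sigma)$ into irreducible representations (see for instance \cite{FF}) in the following form. The closed span of the functions of nonnegative weight has an orthonormal basis made of the constant $1$ and of \emph{strings} $(\Phi_n)_{n\geq m}$. In a string, $\Phi_n$ has weight $n$, $\mc C\Phi_n=\lambda\Phi_n$, and
\[
\eta_+\Phi_n=\beta_n\Phi_{n+1},\qquad\eta_-\Phi_{n+1}=-\beta_n\Phi_n,\qquad\beta_n:=(\lambda+n(n+1))^{1/2}.
\]
There are two kinds of strings:
\begin{itemize}
\item one \emph{spherical} string for each $j\geq1$, with $m=0$, $\lambda=\lambda_j$ and $\Phi_0=\varphi_j$, for which we write $\varphi_j^+:=\Phi_1$;
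\item finitely many \emph{holomorphic} strings for each $m\geq1$, with $\lambda=m(1-m)$ and $\eta_-\Phi_m=0$, for which we put $\Phi_{m-1}:=0$ and $\beta_{m-1}:=0$.
\end{itemize}
Adding the $\overline{\Phi_n}$ with $n\geq1$ gives an orthonormal basis of $L^2(S\Sigma)$.

Both $\Phi_n$ and $\overline{\Phi_n}$ are eigenfunctions of the elliptic operator $1-X^2-X_\perp^2-V^2$, with eigenvalue $\Lambda^2:=1+\lambda+2n^2$. Note that $n\leq\Lambda$ and $\beta_n\leq\Lambda$. H\"ormander's estimates for the spectral function \cite{Hor}, on $S\Sigma$ and on $\Sigma$, give
\begin{equation}\label{eq:weyl}
\|\Phi_n\|_{L^\infty}\leq C\Lambda,\qquad\sum_{\text{basis}}\Lambda^{-5}<\infty,\qquad\sum_{\lambda_j\leq T^2}\varphi_j(x)^2\leq CT^2\quad(T\geq1).
\end{equation}

\section{The microlocal lift}\label{sec:lift}

The two steps towards Theorem \ref{thm:rate} are the following:
\begin{itemize}
\item in \S\ref{ssec:comparison}, we express $\langle\Op_k(a)u,u\rangle$ through the $F_{n,b}$;
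\item in \S\ref{ssec:decay}, we show that the coefficients of $F_{n,q}$ decay as $q$ grows.
\end{itemize}

\subsection{Comparison with the quantization}\label{ssec:comparison}

For $f\in C^\infty(S\Sigma)$, put
\[
W(f):=\sum_{n\in\Z}\int_{S\Sigma}fF_{n,b}\dd\mu.
\]
The $n$-th term involves only the component of $f$ of weight $-n$. Hence the series converges, $|W(f)|\leq C\|f\|_{C^2}$, and $W(1)=1$.

\begin{proposition}\label{prop:comparison}
Let $a\in C^\infty(T^*\Sigma)$ be supported in $\{\frac12|\xi|^2\leq10E_c\}$, and let $f(x,v):=a(x,Bv^\perp)$. Then
\[
|\langle\Op_k(a)u,u\rangle-W(f)|\leq C\delta\|a\|_{C^5}.
\]
\end{proposition}

\begin{proof}
The unitary group $e^{t\X}$ acts by parallel transport along the geodesic flow. Thus $(e^{t\X}w_b)(x,v)=\tau_{y\to x}u(y)$ for $y=\exp_x(tv)$ and $0\leq t<\iota$. We compare it with
\[
Z(t):=\sum_{n\in\Z}J_n(bt)w_{b+n}.
\]
The Bessel functions satisfy $2J_n'=J_{n-1}-J_{n+1}$, $\sum J_n(z)^2=1$ and $\sum n^2J_n(z)^2=z^2/2$. Since $2\X=\eta_++\eta_-$, we obtain from \eqref{eq:ladder}
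\[
Z'-\X Z=\frac12\sum_n\big[(b-\alpha_{b+n-1})J_{n-1}(bt)-(b-\alpha_{b+n})J_{n+1}(bt)\big]w_{b+n}.
\]
For all $n$ we have $|\alpha_{b+n}-b|\leq C(R+|n|)$. If $b+n\geq R/2$, this follows from \eqref{eq:alpha}. Otherwise $|n|\geq b/2$, and we use $\alpha_q\leq|q|+1+|\sigma|^{1/2}$. The $w_q$ are orthogonal, so $\|Z'-\X Z\|\leq C(R+bt)$. As $Z(0)=w_b$, Duhamel's formula yields
\begin{equation}\label{eq:bessel}
\|e^{s\X/k}w_b-Z(s/k)\|_{L^2}\leq C\delta(s+s^2),\qquad s\geq0.
\end{equation}

For $z\in T_x\Sigma$, let $\hat a(x,z):=(2\pi)^{-2}\int e^{-i\xi(z)}a(x,\xi)\dd\xi$. Then $|\hat a(x,z)|\leq C(1+|z|)^{-5}\|a\|_{C^5}$. In the polar coordinates $y=\exp_x(sv/k)$, formula \eqref{eq:op} reads
\[
\langle\Op_k(a)u,u\rangle=2\pi\int_0^\infty\!\!\int_{S\Sigma}\hat a(x,sv)\,(e^{s\X/k}w_b)\overline{w_b}\;\chi\,k\sinh(s/k)\dd\mu\dd s,
\]
where $\chi=\chi(x,y)$ is extended by zero for $s/k\geq\iota$. We have $|\chi k\sinh(s/k)-s|\leq Cs^2/k$. Together with \eqref{eq:bessel}, this shows that the last expression equals
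\begin{equation}\label{eq:mainterm}
\sum_n2\pi\int_0^\infty\!\!\int_{S\Sigma}\hat a(x,sv)J_n(Bs)F_{n,b}(x,v)\,s\dd\mu\dd s+\bigo(\delta\|a\|_{C^5}).
\end{equation}
The sum and the integral can be exchanged because $\sum_n|J_n(z)|\leq C(1+|z|)$.

Since $F_{n,b}$ has weight $n$, Bessel's integral $J_n(z)=\frac1{2\pi}\int_0^{2\pi}e^{in\vartheta-iz\sin\vartheta}\dd\vartheta$ gives
\[
J_n(Bs)F_{n,b}(x,v)=\frac1{2\pi}\int_{S_x\Sigma}e^{ig(B\tilde v^\perp,\,sv)}F_{n,b}(x,\tilde v)\dd\tilde v.
\]
By Fourier inversion in the variable $z=sv$, the $n$-th term of \eqref{eq:mainterm} is $\int fF_{n,b}\dd\mu$.
\end{proof}

\subsection{Decay along the ladder}\label{ssec:decay}

Fix a string and set $\gamma_n(q):=\langle F_{n,q},\Phi_n\rangle$. Pairing \eqref{eq:F} with $\Phi_{n+1}$ and with $\Phi_n$, we find
\begin{align}
\alpha_{q+n}\gamma_{n+1}(q)&=\alpha_{q-1}\gamma_{n+1}(q-1)+\beta_n\gamma_n(q),\label{eq:rec1}\\
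\alpha_q\gamma_n(q+1)&=\alpha_{q+n}\gamma_n(q)-\beta_n\gamma_{n+1}(q).\label{eq:rec2}
\end{align}
For a holomorphic string, \eqref{eq:rec1} also holds for $n=m-1$. Since $\|F_{n,q}\|_{L^1}\leq1$, we have for all $q$
\begin{equation}\label{eq:trivial}
|\gamma_n(q)|\leq\|\Phi_n\|_{L^\infty}\leq C\Lambda.
\end{equation}

\begin{proposition}\label{prop:decay}
For every string, every $n\geq m$ and every $q\geq R$,
\[
|\gamma_n(q)|\leq C\Lambda^{7/2}\,\omega(R/q).
\]
\end{proposition}

\begin{proof}
Let $q_0$ be the least element of $b+\Z$ with $q_0\geq C_1\Lambda^3R$, where $C_1\geq1$ is chosen below. We have $\omega(s)\geq s^{1/2}$, and $\omega(ts)\leq t^{1/2}\omega(s)$ for $1\leq t\leq1/s$. For $q\leq q_0$ the claim thus follows from \eqref{eq:trivial}, and it remains to prove
\begin{equation}\label{eq:goal}
|\gamma_n(q)|\leq C\Lambda^2\omega(q_0/q),\qquad q\geq q_0.
\end{equation}

\emph{Spherical strings.} Let $z_q$ be the column vector $(\gamma_n(q),\gamma_{n+1}(q-1))$. By \eqref{eq:rec1} and \eqref{eq:rec2},
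\[
z_{q+1}=\begin{pmatrix}\alpha_{q+n}/\alpha_q&-\beta_n/\alpha_q\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\\beta_n/\alpha_{q+n}&\alpha_{q-1}/\alpha_{q+n}\end{pmatrix}z_q.
\]
For $q\geq q_0$, \eqref{eq:alpha} shows that this product is $1+\mathsf M/q+\bigo(\Lambda^2R/q^2)$, where
\[
\mathsf M:=\begin{pmatrix}n&-\beta_n\\\beta_n&-n-1\end{pmatrix}.
\]
As $\|\mathsf M\|\leq C\Lambda$, we can write
\[
z_{q+1}=\big((1+1/q)^{\mathsf M}+E_q\big)z_q,\qquad\|E_q\|\leq C\Lambda^2R/q^2.
\]
Now $(\mathsf M+\frac12)^2=\nu^2$ with $\nu^2:=\frac14-\lambda$. Hence
\[
t^{\mathsf M}=t^{-1/2}\Big(\cosh(\nu\log t)+\frac{\sinh(\nu\log t)}\nu\big(\mathsf M+\tfrac12\big)\Big),
\]
where the quotient means $\log t$ if $\nu=0$. Since $\lambda$ ranges over the discrete set $\{\lambda_j\}_{j\geq1}$, we get $\|t^{\mathsf M}\|\leq C\Lambda\,\omega(1/t)$ for $t\geq1$. Variation of constants gives
\[
z_q=(q/q_0)^{\mathsf M}z_{q_0}+\sum_{q_0\leq p<q}\big(q/(p+1)\big)^{\mathsf M}E_pz_p.
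\]
Put $\zeta_q:=|z_q|/\omega(q_0/q)$. Using $\omega(\frac{p+1}q)\,\omega(\frac{q_0}p)\leq2\,\omega(\frac{q_0}q)(1+\log\frac p{q_0})$, we obtain for $q>q_0$
\[
\zeta_q\leq C\Lambda|z_{q_0}|+C\Lambda^3R\sum_{q_0\leq p<q}\frac{1+\log(p/q_0)}{p^2}\,\zeta_p
\leq C\Lambda|z_{q_0}|+\frac{C'}{C_1}\max_{q_0\leq p<q}\zeta_p.
\]
Here $C,C'$ do not depend on $C_1$. Choose $C_1\geq2C'$. By induction $\zeta_q\leq2C\Lambda|z_{q_0}|$, and \eqref{eq:goal} follows from \eqref{eq:trivial}.

\emph{Holomorphic strings.} Let $Y:=\alpha_{q_0}\max_{m\leq l\leq n}\|\Phi_l\|_{L^\infty}\leq C\Lambda q_0$. We claim that
\[
\alpha_q|\gamma_l(q)|\leq lY\qquad(m-1\leq l\leq n,\ q\geq q_0).
\]
This is clear when $l=m-1$ or $q=q_0$. Let $l<n$ and $q>q_0$, and assume the claim for $(l,q)$ and $(l+1,q-1)$. By \eqref{eq:rec1},
\[
\alpha_{q+l}|\gamma_{l+1}(q)|\leq(l+1)Y+l\beta_lY/\alpha_q.
\]
The claim for $(l+1,q)$ follows provided that $l\beta_l\leq(l+1)(\alpha_{q+l}-\alpha_q)$. This is trivial for $l=0$. For $l\geq1$, we have $q^2\geq l|\sigma|$, so $\alpha_p\leq(p+\frac12)(1+1/l)^{1/2}$ for $p\geq q$. Then \eqref{eq:alpha} and $\lambda\leq0$ give
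\[
(l+1)(\alpha_{q+l}-\alpha_q)\geq l(l+1)(1+1/l)^{-1/2}=l\sqrt{l(l+1)}\geq l\beta_l.
\]
This proves the claim. In particular $|\gamma_n(q)|\leq C\Lambda^2q_0/q$, which implies \eqref{eq:goal}.
\end{proof}

\section{Energy estimates for the densities}\label{sec:densities}

The remaining theorems require estimates on $\rho_q$ with no loss in $\Lambda$:
\begin{itemize}
\item in \S\ref{ssec:energy}, we find an almost conserved energy for each mode;
\item in \S\ref{ssec:fourth}, we sum over the modes to control the fourth moment;
\item in \S\ref{ssec:mass}, we bound the spectral mass of $\rho_q$ below a given frequency.
\end{itemize}

\subsection{A single mode}\label{ssec:energy}

Put $c_{j,q}:=\langle\rho_q,\varphi_j\rangle$ for $j\geq0$, and $d_{j,q}:=\langle F_{1,q},\varphi_j^+\rangle$ for $j\geq1$. We drop the index $j\geq1$ when it is fixed. For $n=0$, equations \eqref{eq:rec1} and \eqref{eq:rec2} become
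\begin{equation}\label{eq:wave}
\sqrt\lambda\,c_q=\alpha_qd_q-\alpha_{q-1}d_{q-1},\qquad\sqrt\lambda\,d_q=\alpha_q(c_q-c_{q+1}).
\end{equation}
In particular $c_q$ and $d_q$ are real. Define
\[
N_q:=c_q^2+d_q^2,\qquad e_q:=d_q^2+c_qc_{q+1},\qquad v_q:=-\lambda^{-1/2}\alpha_qd_q(c_q+c_{q+1}).
\]
Suppose that $\alpha_q^2=A_q$ and $\alpha_{q-1}^2=A_{q-1}$, as is the case for $q\geq R$. Then
\begin{align}
A_qe_q-A_{q-1}e_{q-1}&=2qc_q^2,\label{eq:energy}\\
v_q-v_{q-1}&=d_q^2+d_{q-1}^2-2c_q^2.\label{eq:virial}
\end{align}
To get \eqref{eq:energy}, multiply the first equation of \eqref{eq:wave} by $\alpha_qd_q+\alpha_{q-1}d_{q-1}$, then use the second one and $A_q-A_{q-1}=2q$. To get \eqref{eq:virial}, note that
\[
v_q=d_q^2-2\lambda^{-1/2}\alpha_qd_qc_q,\qquad v_{q-1}=-d_{q-1}^2-2\lambda^{-1/2}\alpha_{q-1}d_{q-1}c_q.
\]
We shall also use the following identity, valid for any sequence $(s_q)$:
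\begin{equation}\label{eq:algebra}
(2q+1)s_q-(2q-1)s_{q-1}=\frac2q(A_qs_q-A_{q-1}s_{q-1})-s_q-s_{q-1}-\frac{2\sigma}q(s_q-s_{q-1}).
\end{equation}

\begin{lemma}\label{lem:energy}
There is $C_2\geq2$ such that the following holds, uniformly over the eigenvalues $\lambda=\lambda_j>1/4$. If $q\geq q_0\geq C_2(R+\sqrt\lambda)$, then
\begin{equation}\label{eq:slow}
|(c_{q+1},d_{q+1})-(c_q,d_q)|\leq C\sqrt\lambda\,q^{-1}N_q^{1/2},
\end{equation}
and $qN_q\asymp q_0N_{q_0}$.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:slow} follows from \eqref{eq:wave} and \eqref{eq:alpha}. For large $C_2$ it implies $N_{q+1}\asymp N_q$. Set $H_q:=(2q+1)e_q+v_q$. By \eqref{eq:slow} and \eqref{eq:alpha},
\[
\frac{H_q}{2q}=c_q^2+d_q^2-\frac{c_qd_q}{\sqrt\lambda}+\bigo\Big(\frac{R+\sqrt\lambda}q\Big)N_q.
\]
The eigenvalues above $1/4$ stay away from $1/4$, so the quadratic form on the right is uniformly positive definite. Hence $H_q\asymp qN_q$ if $C_2$ is large.

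For $q>q_0$, identities \eqref{eq:energy}--\eqref{eq:algebra} give
\[
H_q-H_{q-1}=c_q(2c_q-c_{q+1}-c_{q-1})-\frac{2\sigma}q(e_q-e_{q-1}).
\]
By \eqref{eq:wave}, \eqref{eq:slow} and \eqref{eq:energy},
\begin{gather*}
2c_q-c_{q+1}-c_{q-1}=\sqrt\lambda\Big(\frac{d_q}{\alpha_q}-\frac{d_{q-1}}{\alpha_{q-1}}\Big)=\bigo(\lambda q^{-2}N_q^{1/2}),\\
e_q-e_{q-1}=\frac{2q(c_q^2-e_{q-1})}{A_q}=\bigo(q^{-1}N_q).
\end{gather*}
Thus $H_q=(1+\bigo((\lambda+R^2)q^{-3}))H_{q-1}$. The errors sum to $\bigo(C_2^{-2})$, so $H_q\asymp H_{q_0}$.
\end{proof}

\subsection{The fourth moment}\label{ssec:fourth}

Put $I_q:=\int\rho_q^2\dd\mu=\|w_q\|_{L^4}^4$ and $K_q:=\int\rho_q\rho_{q+1}\dd\mu$.

\begin{proposition}\label{prop:fourth}
For all $q\geq R$, one has $K_q\asymp I_q\asymp1+\dfrac RqI_R$.
\end{proposition}

\begin{proof}
The key point is that $\rho_q\rho_{q+1}=|F_{1,q}|^2$, so that $K_q$ has two expansions:
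\begin{equation}\label{eq:crossing}
K_q=1+\sum_{j\geq1}c_{j,q}c_{j,q+1}=h_q+\sum_{j\geq1}d_{j,q}^2.
\end{equation}
Here $h_q$ is the sum of $|\gamma_1(q)|^2$ over the holomorphic strings with $m=1$. It is bounded by \eqref{eq:trivial}, and $A_qh_q=A_{q-1}h_{q-1}$ by \eqref{eq:rec1} with $n=0$. We have $\sum_je_{j,q}=2K_q-1-h_q$ and $\sum_{j\geq1}c_{j,q}^2=I_q-1$. Summing \eqref{eq:energy} over $j$ therefore gives
\begin{equation}\label{eq:KI}
A_qK_q-A_{q-1}K_{q-1}=qI_q.
\end{equation}

We first compare $I_q$ and $K_q$. Expand $\int\eta_-(\rho_qF_{1,q})\dd\mu=0$ using \eqref{eq:F} and $\eta_-\rho_q=\overline{\eta_+\rho_q}$. This yields
\[
I_q=2K_q-\frac{\alpha_{q-1}}{\alpha_q}\langle F_{1,q},F_{1,q-1}\rangle\leq2K_q+(K_qK_{q-1})^{1/2}\leq\tfrac52(K_q+K_{q-1}).
\]
Equation \eqref{eq:KI} can be written $(q^2+\sigma)(K_q-K_{q-1})=q(I_q-K_q-K_{q-1})$. Hence
\begin{equation}\label{eq:Kslow}
|K_q-K_{q-1}|\leq\tfrac2q(K_q+K_{q-1}),
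\end{equation}
and in particular $\frac12K_{q-1}\leq K_q\leq2K_{q-1}$. It follows that $I_q+I_{q+1}\leq CK_q$. Since $K_q^2\leq I_qI_{q+1}$, we conclude that $K_q\asymp I_q\geq1$.

Next let $\mc V_q:=\sum_{j\geq1}v_{j,q}$. The Sobolev embedding $H^1(\Sigma)\subset L^4(\Sigma)$ and H\"older's inequality give $\|\rho_q\|_{H^{-1}}\leq C\|\rho_q\|_{L^{4/3}}\leq CI_q^{1/4}$. By Cauchy--Schwarz and \eqref{eq:crossing},
\[
|\mc V_q|\leq CqK_q^{1/2}\|\rho_q+\rho_{q+1}\|_{H^{-1}}\leq CqK_q^{3/4}\leq qK_q+C'q.
\]
So, for a large constant $C_3$, the quantity $G_q:=(2q+1)K_q+\mc V_q+C_3q$ satisfies
\[
(q+1)K_q\leq G_q\leq CqK_q.
\]
Summing \eqref{eq:virial} over $j$ gives $\mc V_q-\mc V_{q-1}=K_q+K_{q-1}-2I_q+\bigo(1)$. We add \eqref{eq:algebra} with $s_q=K_q$ and use \eqref{eq:KI}. The main terms cancel, and
\[
G_q-G_{q-1}=-\frac{2\sigma}q(K_q-K_{q-1})+C_3+\bigo(1).
\]
By \eqref{eq:Kslow}, for $q>R$ and $C_3$ large this reads $G_q=(1+t_q)G_{q-1}+g_q$, with $|t_q|\leq12|\sigma|q^{-3}$ and $g_q\asymp1$. Since $\sum_{q>R}|t_q|\leq10^{-3}$, we get $G_q\asymp G_R+q-R$. That is, $qI_q\asymp RI_R+q$.
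\end{proof}

At the weight $R$ we use the general semiclassical estimate.

\begin{lemma}\label{lem:sogge}
One has $I_R\leq CR^{1/2}$.
\end{lemma}

\begin{proof}
We apply the following result of Koch, Tataru and Zworski (\cite[Theorem 3]{KTZ}, see also \cite[\S10.4]{Zwo}). Let $P$ be a semiclassical operator in dimension two with real principal symbol $p_0$. Assume that $\partial_\xi p_0\neq0$ on $\{p_0=0\}$, and that the curves $\{\xi:p_0(x,\xi)=0\}$ have nowhere vanishing curvature. If $f_h$ is microlocalized in a compact set, $\|f_h\|_{L^2}=\bigo(1)$ and $\|Pf_h\|_{L^2}=\bigo(h)$, then $\|f_h\|_{L^6}=\bigo(h^{-1/6})$.

Take $h=1/R$. Cover $\Sigma$ by finitely many discs, and fix a primitive $\varpi$ of $\vol$ on each. The section $w_R$ belongs to a bundle of curvature $-iR\vol$. On each disc, this bundle has a unitary frame in which the connection is $d-iR\varpi$. In that frame,
\[
(hd-i\varpi)^*(hd-i\varpi)w_R=(1+\sigma/R^2)w_R=\big(1\pm10^{-4}+\bigo(h)\big)w_R,
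\]
by the definition of $R$. After a cutoff, $w_R$ is thus an $\bigo(h)$ quasimode for one of the two fixed symbols $|\xi-\varpi|^2-(1\pm10^{-4})$. It is compactly microlocalized by ellipticity. Hence $\|w_R\|_{L^6}\leq CR^{1/6}$; for bounded $R$ this is just elliptic regularity. Finally $I_R\leq\|w_R\|_{L^2}\|w_R\|_{L^6}^3$.
\end{proof}

\subsection{Spectral mass}\label{ssec:mass}

Averaging $\rho_p$ over nearby weights damps its high frequencies:

\begin{lemma}\label{lem:smoothing}
Let $q\geq2R$ and $1/q\leq r\leq1/8$. For all $x\in\Sigma$,
\begin{equation}\label{eq:smoothing}
\sum_{|p-q|\leq rq}\rho_p(x)\leq Crq\max_{|p-q|\leq q/2}\ \sum_{j\geq0}\frac{|c_{j,p}\,\varphi_j(x)|}{(1+r^2\lambda_j)^3}.
\end{equation}
In particular,
\begin{equation}\label{eq:convexity}
\sum_{|p-q|\leq q/8}\rho_p(x)\leq Cq.
\end{equation}
\end{lemma}

\begin{proof}
Consider the symmetric difference operator
\begin{align*}
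(\mc Ls)_p&:=A_p(s_{p+1}-s_p)-A_{p-1}(s_p-s_{p-1})\\
&\phantom{:}=(p^2+\sigma)(s_{p+1}-2s_p+s_{p-1})+p(s_{p+1}-s_{p-1}).
\end{align*}
By \eqref{eq:wave}, $(\mc Lc_j)_p=-\lambda_jc_{j,p}$ for $p\geq R$. This also holds for $j=0$, as $c_{0,p}=1$. Let $\psi\in C_c^\infty(-2,2)$ be nonnegative and equal to $1$ on $[-1,1]$, and put $\psi_p:=\psi((p-q)/rq)$.

On the range $p\asymp q$, the operator $r^2\mc L$ preserves the class of functions of $p$ whose $l$-th derivative is $\bigo_l((rq)^{-l})$ for all $l$. Hence $\tilde\psi:=(1-r^2\mc L)^3\psi$ is bounded. It is supported in $|p-q|\leq2rq+3\leq q/2$. Summation by parts gives
\[
\sum_p\psi_p\rho_p(x)=\sum_j\varphi_j(x)\sum_p\psi_pc_{j,p}=\sum_p\tilde\psi_p\sum_j\frac{c_{j,p}\,\varphi_j(x)}{(1+r^2\lambda_j)^3}.
\]
Since $\rho_p\geq0$, this proves \eqref{eq:smoothing}. For \eqref{eq:convexity}, take $r=1/8$. By \eqref{eq:weyl}, $|c_{j,p}\varphi_j(x)|\leq\|\varphi_j\|_{L^\infty}^2\leq C(1+\lambda_j)$ and $\sum_j(1+\lambda_j)^{-2}<\infty$.
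\end{proof}

\begin{proposition}\label{prop:mass}
For $|q-b|\leq b/2$ and $T\geq1$,
\begin{equation}\label{eq:mass}
S(T):=\sum_{1/4<\lambda_j\leq T^2}c_{j,q}^2\leq\frac Cb\min\big(T+R^{3/2},\,RT\big).
\end{equation}
Consequently,
\begin{equation}\label{eq:weighted}
\sum_{\lambda_j>1/4}\frac{c_{j,q}^2}{1+r_*^2\lambda_j}\leq Cr_*^2.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:fourth} and Lemma \ref{lem:sogge}, $I_p+K_p\leq C(1+R^{3/2}/p)$ for $p\geq R$. Let $q_0$ be the least element of $b+\Z$ with $q_0\geq C_2(R+T)$. If $q_0>q$, then $T\geq cb$, and $S(T)\leq I_q\leq C(T+R^{3/2})/b$. If $q_0\leq q$, Lemma \ref{lem:energy} gives
\begin{equation}\label{eq:transport}
S(T)\leq C\frac{q_0}b\sum_{1/4<\lambda_j\leq T^2}N_{j,q_0}.
\end{equation}
The last sum is at most $I_{q_0}+K_{q_0}$, so again $S(T)\leq C(T+R^{3/2})/b$. This also gives the bound $CRT/b$ when $T\geq R^{1/2}$.

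Now let $T\leq R^{1/2}$, so that $q_0\asymp R$ and $q_0\leq q$. Let $l:=\lceil c_0R/T\rceil$ for a small constant $c_0$. Let $\tilde\rho$ and $\tilde F$ be the averages of $\rho_p$ and $F_{1,p}$ over $q_0\leq p<q_0+l$. For such $p$, and $1/4<\lambda_j\leq T^2$, \eqref{eq:slow} shows that $(c_{j,p},d_{j,p})$ is within $\frac12N_{j,q_0}^{1/2}$ of $(c_{j,q_0},d_{j,q_0})$. By Bessel's inequality, the sum in \eqref{eq:transport} is at most $4\|\tilde\rho\|_{L^2}^2+4\|\tilde F\|_{L^2}^2$.

Both averages have $L^1$ norm at most $1$. By \eqref{eq:convexity} and $2|F_{1,p}|\leq\rho_p+\rho_{p+1}$, both have $L^\infty$ norm at most $Cq_0/l\leq CT$. The sum in \eqref{eq:transport} is therefore $\bigo(T)$, which completes the proof of \eqref{eq:mass}.

Since $R\asymp1+k|\eps|^{1/2}$, \eqref{eq:mass} implies
\[
S(T)\leq C\Big(\frac Tk+\min\big(k^{1/2}|\eps|^{3/4},\,|\eps|^{1/2}T\big)\Big)\leq Cr_*^2(1+r_*T).
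\]
Summation over the dyadic values $T=2^i/r_*$, $i\geq0$, gives \eqref{eq:weighted}.
\end{proof}

\section{Construction of eigenstates}\label{sec:construction}

In this section $\eps$ is a Landau level \eqref{eq:landau}, with $\kappa\geq\kappa_0$ large. We proceed in two steps:
\begin{itemize}
\item in \S\ref{ssec:peak}, we choose $u$ so that the bottom of its ladder is concentrated near a point;
\item in \S\ref{ssec:persistence}, we bound from below what remains of this concentration at the weight $b$.
\end{itemize}
Here $\sigma=-\kappa(\kappa-1)$, so that
\[
A_q=(q+\kappa)(q+1-\kappa),\qquad R=100\kappa+\bigo(1).
\]
Thus $\alpha_q^2=A_q$ for $q\geq\kappa-1$, and the ladder stops at $w_\kappa$. The map $u\mapsto w_\kappa$ extends to a linear isometry on the eigenspace, whose dimension is $\mathsf d:=(\mathsf g-1)(2\kappa-1)$.

\subsection{Peak sections}\label{ssec:peak}

For $i\in\Z_{\geq0}$, let
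\[
m_i(t):=\Big(\frac{\Gamma(2\kappa+i)}{\Gamma(2\kappa)\,i!}\Big)^{1/2}\frac{\tanh^i(t/2)}{\cosh^{2\kappa}(t/2)}.
\]
These are the coefficients of the classical coherent states of \cite{Per}.

\begin{lemma}\label{lem:mean}
For all $x\in\Sigma$, $t\geq0$ and $i\geq0$,
\[
\frac1{2\pi}\int_{S_x\Sigma}\rho_{\kappa+i}(\exp_xtv)\dd v\geq m_i(t)^2\rho_\kappa(x).
\]
\end{lemma}

\begin{proof}
Differentiation gives $2m_i'=\alpha_{\kappa+i-1}m_{i-1}-\alpha_{\kappa+i}m_{i+1}$, with $m_{-1}:=0$. The rapidly convergent series $\sum_im_i(t)w_{\kappa+i}$ therefore solves $Z'=\X Z$, and so it equals $e^{t\X}w_\kappa$. By \eqref{eq:ladder}, $w_{\kappa+i}$ is a polynomial in $\X$ applied to $w_\kappa$. Hence $e^{t\X}w_{\kappa+i}$ also lies in the closed span of the ladder, and its component of weight $\kappa$ is
\[
\langle w_{\kappa+i},e^{-t\X}w_\kappa\rangle w_\kappa=(-1)^im_i(t)w_\kappa.
\]
Now $|e^{t\X}w_{\kappa+i}|^2(x,v)=\rho_{\kappa+i}(\exp_xtv)$. We conclude by Bessel's inequality on the circle $S_x\Sigma$.
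\end{proof}

We fix the sign of $\varphi_1$ so that $\max\varphi_1=\|\varphi_1\|_{L^\infty}\geq1$.

\begin{proposition}\label{prop:peak}
If $\kappa_0$ is large, the eigenspace contains a unit vector $u$ for which $c_{1,\kappa}\geq1/2$ and $I_R\geq c\kappa^{1/2}$.
\end{proposition}

\begin{proof}
Fix a disc $D(x_1,2r)$ with $r<\iota$ on which $\varphi_1\geq\frac34\|\varphi_1\|_{L^\infty}$. Integrate Lemma \ref{lem:mean} with $i=0$ against $\sinh t\dd t$ on $[0,r]$. As $\Sigma$ has area $4\pi(\mathsf g-1)$, we get for every unit $u$ and every $x$
\begin{equation}\label{eq:submean}
1\geq\int_{D(x,r)}\rho_\kappa\dd\mu\geq\frac{\rho_\kappa(x)}{\mathsf d}\big(1-\cosh(r/2)^{2-4\kappa}\big).
\end{equation}
Let $\mc B(x)$ be the maximum of $\rho_\kappa(x)$ over all unit $u$. It is also the sum of $\rho_\kappa(x)$ over an orthonormal basis, so its mean is $\mathsf d$. By \eqref{eq:submean}, $\mc B\leq(1+o(1))\mathsf d$ everywhere as $\kappa\to\infty$. Hence $\mc B(x_0)\geq(1-o(1))\mathsf d$ at some point $x_0\in D(x_1,r)$. Choose $u$ with $\rho_\kappa(x_0)=\mc B(x_0)$. By \eqref{eq:submean} again, $\rho_\kappa$ has mass $1-o(1)$ in $D(x_1,2r)$. Thus $c_{1,\kappa}\geq1/2$ for large $\kappa$.

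Next take $i=R-\kappa=99\kappa+\bigo(1)$. Stirling's formula gives $m_i(t)^2\asymp\kappa^{-1/2}$ when
\[
\Big|\tanh^2(t/2)-\frac i{i+2\kappa}\Big|\leq\kappa^{-1/2}.
\]
These $t$ form an interval of length $\asymp\kappa^{-1/2}$ in a fixed compact subset of $(0,\infty)$. For such $t$, Lemma \ref{lem:mean} shows that the mean of $\rho_R(\exp_{x_0}tv)$ over $v$ is at least $c\kappa^{1/2}$. The mean of its square is then at least $c\kappa$. On the corresponding annulus, $\exp_{x_0}$ has bounded multiplicity and Jacobian at least $1$. Therefore $I_R\geq c\kappa^{-1/2}\cdot\kappa$.
\end{proof}

\subsection{Persistence along the ladder}\label{ssec:persistence}

\begin{proposition}\label{prop:persistence}
If $c_{1,\kappa}\geq1/2$, then $N_{1,b}^{1/2}\geq c\,\omega(\kappa/b)$.
\end{proposition}

\begin{proof}
Take $j=1$ and put $y_q:=A_q(c_q-c_{q+1})$. By \eqref{eq:wave},
\begin{equation}\label{eq:y}
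y_{\kappa-1}=0,\qquad y_q=y_{q-1}+\lambda_1c_q\quad(q\geq\kappa).
\end{equation}

\emph{Case $\lambda_1>1/4$.} Since $|c_q|\leq C$, we have $|y_q|\leq C(q+1-\kappa)$, and hence $|c_{q+1}-c_q|\leq C/\kappa$. So $c_q\geq1/4$ for $\kappa\leq q\leq(1+c)\kappa$. Let $q_0\asymp\kappa$ be the least weight allowed in Lemma \ref{lem:energy}. By \eqref{eq:energy} and $A_{\kappa-1}=0$,
\[
A_{q_0}e_{q_0}=\sum_{\kappa\leq q\leq q_0}2qc_q^2\geq c\kappa^2.
\]
As $e_{q_0}\leq CN_{q_0}$, we get $N_{q_0}\geq c$. Lemma \ref{lem:energy} gives $N_b\geq c\kappa/b$.

\emph{Case $\lambda_1=\theta(1-\theta)\leq1/4$.} Put $s_q:=\theta(q-\kappa)c_q-y_{q-1}$. Then $s_\kappa=0$, and $y_q=\theta(q+1-\kappa-\theta)c_q-s_q$ by \eqref{eq:y}. Substituting in $c_{q+1}=c_q-y_q/A_q$ and in the definition of $s_{q+1}$, we find
\begin{align*}
c_{q+1}&=\Big(1-\frac\theta{q+\kappa}+\frac{\theta^2}{A_q}\Big)c_q+\frac{s_q}{A_q},\\
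s_{q+1}&=\Big(1+\frac\theta{q+\kappa}\Big)s_q+\theta^2\,\frac{2\kappa-1+\theta}{q+\kappa}\,c_q.
\end{align*}
All the coefficients are positive, so $c_q>0$ and $s_q\geq0$ for $q\geq\kappa$. For $\kappa\leq p\leq q$, we have
\[
\prod_{p\leq p'<q}\Big(1\pm\frac\theta{p'+\kappa}\Big)\asymp(q/p)^{\pm\theta}.
\]
The first equation thus gives $c_q\geq c(\kappa/q)^\theta$. This settles the case $\lambda_1<1/4$.

Suppose finally that $\theta=1/2$. In the second equation, the term containing $c_q$ is bounded below for $\kappa\leq q\leq2\kappa$. Hence $s_q\geq c\kappa(q/\kappa)^{1/2}$ for $q\geq3\kappa$. Returning to the first equation,
\[
c_b\geq c\sum_{3\kappa\leq q<b}\Big(\frac qb\Big)^{1/2}\frac{(\kappa q)^{1/2}}{q^2}\geq c\Big(\frac\kappa b\Big)^{1/2}\log\frac b\kappa,
\]
because $b/\kappa$ is large.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

We use throughout that $\omega(s)\asymp\omega(s')$ when $s\asymp s'$.

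\subsection{Proof of Theorem \ref{thm:rate}}

Let $\Phi_n$ belong to a string. By the definition of $W$,
\[
W(\overline{\Phi_n})=\gamma_n(b),\qquad W(\Phi_n)=\overline{\gamma_n(b-n)}.
\]
If $n\leq b/2$, both numbers are $\bigo(\Lambda^{7/2}\omega(\delta))$ by Proposition \ref{prop:decay}. If $n>b/2$, the same bound follows from \eqref{eq:trivial}, since then $\Lambda^{1/2}\omega(\delta)\geq c$.

Let $a$ and $f$ be as in Proposition \ref{prop:comparison}. Expand $f$ in the basis of \S\ref{ssec:basis}. Using $W(1)=1$, Cauchy--Schwarz and \eqref{eq:weyl}, we get
\[
\Big|W(f)-\int f\dd\mu\Big|\leq C\omega(\delta)\sum_{\Phi}|\langle f,\Phi\rangle|\Lambda^{7/2}\leq C\omega(\delta)\|f\|_{H^6(S\Sigma)}.
\]
Now $\int f\dd\mu=\int a\dd\mu_{\mathrm{Liouv}}$ and $\|f\|_{H^6}\leq C\|a\|_{C^6}$. Since $\delta\leq\omega(\delta)$, Proposition \ref{prop:comparison} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:optimal}}

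For each $j\geq1$, fix two symbols whose associated functions $f$ are $\varphi_j$ and $\overline{\varphi_j^+}$. These functions have mean zero, and $W$ takes the values $c_{j,b}$ and $d_{j,b}$ on them. By Proposition \ref{prop:comparison}, there is $C(j)>0$ such that
\begin{equation}\label{eq:lower}
\mc D_k(u)\geq C(j)^{-1}N_{j,b}^{1/2}-C\delta.
\end{equation}

(i) Take $u$ from Proposition \ref{prop:peak}. Apply Proposition \ref{prop:persistence} and \eqref{eq:lower} with $j=1$. Since $\kappa/b\asymp\delta$ and $\delta\leq\delta_0^{1/2}\omega(\delta)$, the claim follows for small $\delta_0$.

(ii) Here $R\leq C_M$ and $\delta\leq C_M/k$. By Proposition \ref{prop:decay}, we can choose $q_1\geq R$ with $q_1\asymp R$ such that
\[
\sum_{0<\lambda_j\leq1/4}|c_{j,q_1}|\,\|\varphi_j\|_{L^\infty}\leq\tfrac14.
\]
By \eqref{eq:F}, each derivative of $\rho_{q_1}$ is bounded in $L^1$ in terms of $M$ and of its order. So there is $T_M$ such that the modes with $\lambda_j>T_M$ also contribute at most $1/4$ to $\rho_{q_1}$ in the uniform norm.

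The section $w_{q_1}$ belongs to a line bundle of nonzero degree, so $\rho_{q_1}$ vanishes somewhere. Its mean is $1$. Hence $|c_{j,q_1}|\geq c_M$ for some $j$ with $1/4<\lambda_j\leq T_M$.

By \eqref{eq:wave}, $N_{j,q}\leq C_MN_{j,q+1}$ for $q\geq R$. After a number of steps bounded in terms of $M$, we reach a weight $q_0$ to which Lemma \ref{lem:energy} applies, and $N_{j,q_0}\geq c_M$. Therefore $N_{j,b}\geq c_M/k$ for large $k$. As $j$ lies in a finite set depending only on $M$, \eqref{eq:lower} gives the result. \qed

\subsection{Proof of Theorem \ref{thm:L4}}

By Proposition \ref{prop:fourth}, $\|u\|_{L^4}^4\asymp1+RI_R/b$. Moreover
\[
1+R^{3/2}/b\asymp1+k^{1/2}|\eps|^{3/4}.
\]
The upper bound thus follows from Lemma \ref{lem:sogge}. The eigenfunction of Proposition \ref{prop:peak} has $I_R\geq cR^{1/2}$, which gives the reverse inequality. \qed

\subsection{Proof of Theorem \ref{thm:small}}

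For small $\delta_0$ we have $1/b\leq r_*\leq1/8$. Apply \eqref{eq:smoothing} with $q=b$ and $r=r_*$. The finitely many terms with $\lambda_j\leq1/4$ are bounded. By \eqref{eq:weighted} and \eqref{eq:weyl}, the others sum to at most
\[
\Big(\sum_{\lambda_j>1/4}\frac{c_{j,p}^2}{1+r_*^2\lambda_j}\Big)^{1/2}\Big(\sum_j\frac{\varphi_j(x)^2}{(1+r_*^2\lambda_j)^5}\Big)^{1/2}\leq Cr_*\cdot r_*^{-1}.
\]
Hence $|u(x)|^2=\rho_b(x)\leq Ckr_*$.

For the second statement, let $\psi\in H^1(\Sigma)$. We use Proposition \ref{prop:decay} for the modes with $0<\lambda_j\leq1/4$, and \eqref{eq:weighted} for the modes with $\lambda_j>1/4$. This gives
\[
\Big|\int\psi|u|^2\dd\mu-\int\psi\dd\mu\Big|\leq C\omega(\delta)\|\psi\|_{L^1}+Cr_*\big(\|\psi\|_{L^2}^2+r_*^2\|d\psi\|_{L^2}^2\big)^{1/2}.
\]
Choose $r_*^{-1}$-Lipschitz functions $0\leq\psi_-\leq\mathbf 1_{D(x,r)}\leq\psi_+\leq1$ which agree with $\mathbf 1_{D(x,r)}$ outside the annulus $\{|d(x,\cdot)-r|\leq r_*\}$. This annulus has measure $\bigo(rr_*)$. For $\psi=\psi_\pm$, the right-hand side is therefore $\bigo(\omega(\delta)r^2+rr_*)$, and $\int\psi_\pm\dd\mu=\mu(D(x,r))+\bigo(rr_*)$. Dividing by $\mu(D(x,r))\asymp r^2$ finishes the proof. \qed

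\end{document}
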